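\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\oper}[2]{\newcommand{#1}{\mathop{\mathrm{#2}}\nolimits} }
\oper{\Div}{div} \oper{\SU}{SU} \oper{\re}{Re} \oper{\im}{Im}
\def\bCP{{\bf CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\  q.~e.~d. \vspace{0.2in}}
\begin{document}

\title{Existence and Stability of\\ Calabi-Yau Connections with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which holomorphic principal toric bundles over compact K\"ahler manifolds admit a Calabi-Yau connection with torsion. The criterion is cohomological, and no assumption is made on the form of the metric. It follows that a compact K\"ahler manifold is the base of such a bundle if and only if it is uniruled or has vanishing first Chern class. We also prove that these connections survive all small deformations of a simply connected manifold, with or without symmetry, whose canonical bundle $K$ is non-trivial and satisfies $H^0(\Omega^1\otimes K)=0$.
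\end{abstract}

\section{Introduction}

A Hermitian manifold of complex dimension $m$ has exactly one Hermitian connection with totally skew-symmetric torsion, called the KT or Bismut connection. The structure is Calabi-Yau with torsion (CYT) when the restricted holonomy of this connection lies in $\SU(m)$, that is, when its Ricci form vanishes. This geometry goes back to Strominger \cite{St} and Hull \cite{Hu}.

Gutowski, Ivanov and Papadopoulos \cite{GIP} conjectured that every compact complex manifold with $c_1=0$ is CYT. Fino and Grantcharov \cite{FG} disproved this, and showed that the CYT property can be lost under small deformations. Two questions remained. What must be added to $c_1=0$ in order to obtain a CYT metric? When is existence stable under deformations?

The main testing ground has been toric bundles. Following Goldstein and Prokushkin \cite{GP}, Grantcharov, Grantcharov and Poon \cite{GGP} found a sufficient condition for a bundle over a K\"ahler manifold to be CYT, and applied it to $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$. The construction has since been developed for homogeneous spaces \cite{Gr}, for fibers of varying size \cite{Ba}, and for the other canonical connections \cite{BS} \cite{Co}. These results give sufficient conditions, or concern metrics of a prescribed form. Even on $S^3\times S^3$, it was left open in \cite{Gr} whether the homogeneous complex structures without a homogeneous CYT metric admit any CYT metric.

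We answer the first question completely for toric bundles over K\"ahler manifolds. Let $M\to X$ be a holomorphic principal bundle whose fiber is a complex torus with Lie algebra $\ft$, and let $c\in H^2(X,\RR)\otimes_\RR\ft$ be its characteristic class. A complex linear functional $\lambda\in\ft^*$ gives a class $\lambda(c)\in H^2(X,\CC)$. The condition $c_1(M)=0$ says that $c_1(X)$ is the real part of some $\lambda(c)$. The missing condition involves the imaginary part. A {\it balanced class} on an $n$-dimensional manifold is the class of a closed positive $(n-1,n-1)$-form.

\

\noindent{\bf Theorem A}\hspace{.1in} {\it Suppose that $X$ is compact K\"ahler and $\dim_\CC M\geq3$. Then $M$ admits a CYT metric if and only if there is a balanced class $b$ on $X$ for which one of the following holds.
\begin{enumerate}
\item[\rm(i)] For some $\lambda\in\ft^*$, $\re\lambda(c)=c_1(X)$ and $\lambda(c)\cdot b$ is real and positive.
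\item[\rm(ii)] $c_1(X)=0$ and $c\cdot b=0$.
\end{enumerate}}

Corollary \ref{psef} restates this in terms of pseudoeffective classes. The criterion ties the CYT equation to the birational geometry of the base.

\

\noindent{\bf Theorem B}\hspace{.1in} {\it A compact K\"ahler manifold $X$ of dimension at least two is the base of a CYT toric bundle if and only if $X$ is uniruled or $c_1(X)=0$.}

\

Our answer to the second question needs no fibration and no symmetry.

\

\noindent{\bf Theorem C}\hspace{.1in} {\it Let $M$ be a compact simply connected CYT manifold of complex dimension at least three. Suppose that $K_M$ is not holomorphically trivial and that $H^0(M,\Omega^1_M\otimes K_M)=0$. Then every sufficiently small deformation of $M$ is CYT.}

\

This applies to all simply connected CYT toric bundles over uniruled K\"ahler manifolds. It contrasts with the examples of \cite{FG}, and with the balanced condition, which is not open \cite{AB} without an extra hypothesis such as the $\partial\db$-lemma \cite{Wu}.

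The main technical result is Theorem \ref{criterion}. In the presence of a suitable holomorphic Killing field, it reduces the vanishing of the KT Ricci form to the positivity of the total KT scalar curvature of an auxiliary metric, together with one linear condition. It holds over non-K\"ahler bases as well. We work with the power $F^{m-1}$ of the K\"ahler form, following Michelsohn \cite{Mi}, and we use the averaging of \cite{FG} and the conformal normalization of \cite{GIP} \cite{GGP}. Case (ii) of Theorem A is the balanced case and is essentially known; see \cite{FG} \cite{GP} \cite{FW}. To pass to cohomology we use two recent theorems, of Tosatti \cite{To} and of Ou \cite{Ou}. We do not solve the existence problem on manifolds without symmetry; what remains is stated in Section \ref{open}.

In the rest of this article, manifolds are compact and connected, $M$ has complex dimension $m\geq 3$, and Chern classes have real coefficients. A toric bundle is a holomorphic principal bundle whose fiber is a complex torus of positive dimension.

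\section{Lee forms and Ricci potentials}

On 1-forms we put $J\alpha=-\alpha\circ J$, so that $d^cf=Jdf$ and $dd^cf=2i\partial\db f$. A real $(m-1,m-1)$-form $\Psi$ is {\it positive} if $\alpha\wedge J\alpha\wedge\Psi>0$ for every non-zero real covector $\alpha$. The positive forms are exactly the powers $F^{m-1}$ of K\"ahler forms of Hermitian metrics \cite{Mi}. The {\it Lee form} $\theta$ of $\Psi$, or of $F$, is defined by
\[
d\Psi=\theta\wedge\Psi .
\]
We call $\Psi$ {\it balanced} if $\theta=0$ and {\it Gauduchon} if $\partial\db\Psi=0$. Every positive form is a function multiple of a Gauduchon form. If $\Psi$ is Gauduchon, the image of $u\mapsto i\partial\db u\wedge\Psi$ consists of the top degree forms with zero integral \cite{G2}.

A volume form $\mu$ has a Ricci form $\rho(\mu)\in2\pi c_1(M)$, and $\rho(e^f\mu)=\rho(\mu)-\frac12dd^cf$. The Ricci forms of the canonical connections $\nabla^t$ of \cite{G1} are
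\begin{equation}\label{ricci}
\rho^t=\rho(F^m)+\frac{1-t}{2}\,dJ\theta ,
\end{equation}
and the KT connection is $\nabla^{-1}$.

We call a real 1-form $\eta$ a {\it Ricci potential} if $-dJ\eta=\rho(\mu)$ for some volume form $\mu$. Ricci potentials exist exactly when $c_1(M)=0$. Two real 1-forms are {\it equivalent} if their difference is $df+Jd\phi$ for real functions $f$ and $\phi$. This says that their (1,0)-parts differ by $\partial u$ for a complex function $u$. A form equivalent to a Ricci potential is again one.

\begin{lemma}\label{conformal}
A Hermitian metric on $M$ is conformal to a CYT metric if and only if its Lee form is a Ricci potential.
\end{lemma}
\bproof By (\ref{ricci}), $\theta$ is a Ricci potential if and only if $\rho^{-1}$ is $dd^c$-exact. Replacing $F$ by $e^uF$ adds $(m-1)du$ to $\theta$ and $\frac{m-2}2dd^cu$ to $\rho^{-1}$. Since $m\geq3$, the lemma follows. \eproof

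For any real 1-form $\eta$, put
\[
\gamma_\eta=2i\,d\eta^{1,0}=-dJ\eta+i\,d\eta .
\]
This closed form has no (0,2)-part. If $\eta$ is a Ricci potential, its real part is of type (1,1). Then $\gamma_\eta$ is itself of type (1,1), and $\partial\eta^{1,0}=0$. When $\Psi$ is Gauduchon, $\int\gamma_\eta\wedge\Psi$ depends only on the equivalence class of $\eta$.

For a positive form $\Psi$ with Lee form $\theta$, define
\[
\langle\alpha,\alpha'\rangle_\Psi=\int\alpha\wedge J\alpha'\wedge\Psi,
\qquad \En(\Psi)=\|\theta\|^2_\Psi .
\]

\begin{lemma}\label{energy}
For every positive form $\Psi$ with Lee form $\theta$,
\begin{equation}\label{max}
\En(\Psi)=\max_\alpha\int(-2\,dJ\alpha-\alpha\wedge J\alpha)\wedge\Psi,
\end{equation}
where $\alpha$ runs over the real 1-forms. In particular $\En$ is convex. Moreover,
\begin{equation}\label{identity}
\int\gamma_\theta\wedge\Psi=\En(\Psi).
\end{equation}
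\end{lemma}
\bproof Stokes' theorem gives $\int dJ\alpha\wedge\Psi=-\langle\theta,\alpha\rangle_\Psi$. So the integral in (\ref{max}) equals $\En(\Psi)-\|\theta-\alpha\|^2_\Psi$. Taking $\alpha=\theta$ gives the real part of (\ref{identity}). The imaginary part vanishes because $0=dd\Psi=d\theta\wedge\Psi$. \eproof

The following condition on a real 1-form $\eta$ and a Gauduchon form $\Psi$ governs the existence problem:
\begin{equation}\label{P}
\int\gamma_\eta\wedge\Psi\ \mbox{ is real and greater than }\ \En(\Psi).
\end{equation}
If $\eta$ is a Ricci potential, (\ref{ricci}) shows that (\ref{P}) is the same as
\[
\int\rho^{-1}\wedge\Psi>0\qquad\mbox{and}\qquad\int d\eta\wedge\Psi=0 .
\]
The first inequality says that the metric defined by $\Psi$ has positive total KT scalar curvature.

\section{CYT connections}

In this section a compact torus $G$ acts holomorphically on $M$, and $Z$ is a vector field of type (1,0) whose real and imaginary parts are both fundamental fields of the action. We fix an invariant volume form $\mu$. If $\sigma$ is an invariant (1,0)-form, Cartan's formula gives
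\begin{equation}\label{cartan}
\iota_{\ol Z}\,d\sigma=0,\qquad \iota_Z\,d\sigma=-d(\sigma(Z)).
\end{equation}
For (1,0) vector fields $A$ and $B$, let $A*B$ be the $(m-1,m-1)$-form such that
\[
i\,\omega\wedge(A*B)=\omega(A,\ol B)\,\mu
\]
for every (1,1)-form $\omega$.

\begin{proposition}\label{lee}
Let $\eta$ be an invariant real 1-form such that $\eta(Z)$ is a non-zero constant. If {\rm(\ref{P})} holds for some Gauduchon form $\Psi$, then there is an invariant positive form whose Lee form is equivalent to $\eta$.
\end{proposition}
\bproof Averaging $\Psi$ over $G$ preserves $\int\gamma_\eta\wedge\Psi$ and does not increase $\En$. So we may assume that $\Psi$ is invariant. Let $\theta$ be its Lee form, and write $\tau=\theta^{1,0}$ and $\vartheta=\eta^{1,0}$. Rescale $Z$ by a complex constant so that $\vartheta(Z)=1$. Define a pointwise Hermitian product on (1,0)-forms, and a complex function $S$, by
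\[
(\sigma,\sigma')\,\mu=i\,\sigma\wedge\ol{\sigma'}\wedge\Psi,\qquad
S\mu=i\,\db\vartheta\wedge\Psi-|\tau|^2\mu .
\]
By (\ref{P}), the integral $2\int S\mu=\int\gamma_\eta\wedge\Psi-\En(\Psi)$ is real and positive. Since $\Psi$ is Gauduchon, we can add to $\vartheta$ a form $\partial u$, with $u$ complex and invariant, so that $S$ becomes a positive constant. This replaces $\eta$ by an equivalent form and preserves $\vartheta(Z)=1$.

Let $Y$ be the (1,0) vector field with $\sigma(Y)=(\sigma,\tau-\vartheta)$ for all $\sigma$. Put
\begin{equation}\label{formula}
\Psi'=\Psi+Y*Z+Z*Y+h\,Z*Z,\qquad h=S+|\tau-\vartheta|^2 .
\end{equation}
This form is real and invariant. It is positive, because
\[
i\,\sigma\wedge\ol\sigma\wedge\Psi'
=\Big(\big|\sigma+\sigma(Z)(\tau-\vartheta)\big|^2+S\,|\sigma(Z)|^2\Big)\mu .
\]

We claim that the Lee form of $\Psi'$ is $\eta$. First we compute the divergence of $Y$ with respect to $\mu$. By the definition of $Y$,
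\[
\iota_Y\mu=i(\ol\tau-\ol\vartheta)\wedge\Psi=i\,\db\Psi-i\,\ol\vartheta\wedge\Psi .
\]
As $\partial\db\Psi=0$, this gives $(\Div Y)\mu=-i\,\partial\ol\vartheta\wedge\Psi-(\tau,\vartheta)\mu$. Also $\vartheta(Y)=(\vartheta,\tau)-|\vartheta|^2$. Therefore
\begin{equation}\label{div}
\ol{\Div Y-\vartheta(Y)}=S+|\tau-\vartheta|^2=h .
\end{equation}

The form $\db\Psi'-\ol\vartheta\wedge\Psi'$ is invariant. To show that it vanishes, it is enough to integrate it against invariant (1,0)-forms $\sigma$. By Stokes' theorem, we must show that $\int\omega\wedge\Psi'=0$ for $\omega=\db\sigma-\sigma\wedge\ol\vartheta$. Stokes' theorem also gives
\[
i\int\omega\wedge\Psi=i\int\sigma\wedge(\ol\tau-\ol\vartheta)\wedge\Psi=\int\sigma(Y)\,\mu ,
\]
and (\ref{cartan}) gives
\begin{align*}
\omega(Y,\ol Z)&=-\sigma(Y),\\
\omega(Z,\ol Y)&=-\ol Y\big(\sigma(Z)\big)-\sigma(Z)\,\ol{\vartheta(Y)},\\
\omega(Z,\ol Z)&=-\sigma(Z).
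\end{align*}
Adding the four contributions and integrating by parts, we get
\[
i\int\omega\wedge\Psi'=\int\sigma(Z)\Big(\ol{\Div Y-\vartheta(Y)}-h\Big)\mu .
\]
This is zero by (\ref{div}). Hence $\db\Psi'=\ol\vartheta\wedge\Psi'$, and $d\Psi'=\eta\wedge\Psi'$. \eproof

If $\eta$ is an invariant Ricci potential, then $\eta(Z)$ is automatically constant. Indeed $d\eta^{1,0}$ is of type (1,1), so $\eta(Z)$ is anti-holomorphic by (\ref{cartan}).

\begin{theorem}\label{criterion}
Let $\eta$ be an invariant Ricci potential with $\eta(Z)\neq0$. Then $M$ admits a CYT metric whose Lee form is equivalent to $\eta$ if and only if {\rm(\ref{P})} holds for some Gauduchon form. In that case the metric can be chosen invariant.
\end{theorem}
\bproof Sufficiency follows from Proposition \ref{lee} and Lemma \ref{conformal}.

Conversely, take such a CYT metric, not necessarily invariant. Let $\Psi$ be a Gauduchon form in its conformal class. Its Lee form $\theta$ is equivalent to $\eta$, so $\int\gamma_\eta\wedge\Psi=\En(\Psi)$ by (\ref{identity}). We must make this equality into a strict inequality.

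By (\ref{cartan}), the semi-positive form $Z*Z$ is closed and $\gamma_\eta\wedge(Z*Z)=0$. So $\Psi'=\Psi+Z*Z$ is Gauduchon, and $\int\gamma_\eta\wedge\Psi'=\En(\Psi)$. Its Lee form $\theta'$ satisfies $\theta'\wedge\Psi'=\theta\wedge\Psi$. Thus $\En(\Psi')=\langle\theta,\theta'\rangle_\Psi$, and
\[
\En(\Psi)-\En(\Psi')=\|\theta-\theta'\|_\Psi^2+2\int|\theta'(Z)|^2\mu .
\]
If the right side vanished, then $\theta(Z)$ would be identically zero. But $\int\theta(Z)\mu=\int\eta(Z)\mu\neq0$, since $Z$ preserves $\mu$. Hence $\Psi'$ satisfies (\ref{P}). \eproof

\section{Toric bundles}

Let $\pi:M\to X$ be a toric bundle over a complex manifold of dimension $n$, with fiber $T$ of complex dimension $r$. Fix a principal connection $\Theta$ of type (1,0) with values in $\ft$. Then $d\Theta=\pi^*\omega$, where $\omega$ has no (0,2)-part, and $c=[\omega]/2\pi$. In this section, invariant means $T$-invariant. When $n=1$, a positive $(n-1,n-1)$-form is a positive function, and it is Gauduchon or balanced exactly when it is constant.

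\begin{lemma}\label{potentials}
Every Ricci potential on $M$ is equivalent to its average over $T$, which is an invariant Ricci potential. For an invariant Ricci potential $\eta$ there is a unique $\lambda\in\ft^*$ such that $2i\eta^{1,0}-\lambda(\Theta)$ is a pull-back from $X$. One has $\gamma_\eta=\pi^*\gamma$, with
\[
[\gamma]=2\pi\lambda(c),\qquad \re\lambda(c)=c_1(X).
\]
Every $\lambda$ with $\re\lambda(c)=c_1(X)$ arises in this way.
\end{lemma}
\bproof Let $\theta$ be a Ricci potential with average $\eta$. Averaging the logarithms of the volume forms shows that $-dJ\eta=\rho(\mu)$ with $\mu$ invariant. Then $dJ(\theta-\eta)=dd^cf$ for a function $f$, which we may take to have zero average. The form $J(\theta-\eta-df)$ is closed and has zero average. It is exact because $T$ is connected. So $\theta$ is equivalent to $\eta$.

An invariant Ricci potential is constant on each fundamental field, as noted before Theorem \ref{criterion}. This defines $\lambda$, and $[\gamma]=2\pi\lambda(c)$ follows. A local holomorphic trivialization shows that $\rho(\mu)=\pi^*\rho(\pi_*\mu)$ for invariant $\mu$. Hence $\re[\gamma]=2\pi c_1(X)$.

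Finally, suppose that $\re\lambda(c)=c_1(X)$. Choose a volume form $\mu_X$ and a real 1-form $\xi$ on $X$ with $\re\lambda(\omega)+d\xi=\rho(\mu_X)$. The equation $-J\eta=\re\lambda(\Theta)+\pi^*\xi$ defines the required Ricci potential. \eproof

\begin{lemma}\label{lift}
If $\Psi$ is a Gauduchon form on $M$, then $\pi_*\Psi$ is a Gauduchon form on $X$, and $\En(\pi_*\Psi)\leq\En(\Psi)$. Conversely, a Gauduchon form $\Phi$ on $X$ is the push-forward of Gauduchon forms $\Psi_\epsilon$ with $\En(\Psi_\epsilon)\to\En(\Phi)$ as $\epsilon\to0$. If $\Phi$ is balanced and $\omega\wedge\Phi=0$, the forms $\Psi_\epsilon$ can be taken balanced.
\end{lemma}
\bproof Integration along the fibers preserves positivity and commutes with $\partial$ and $\db$. The inequality follows by restricting $\alpha$ in (\ref{max}) to pull-backs.

For the converse, let $\theta_X$ be the Lee form of $\Phi$, and let $\mu_X$ be a volume form on $X$. Write $\Theta=(\Theta^1,\dots,\Theta^r)$, and let $\nu=i\sum\Theta^a\wedge\ol{\Theta^a}$, scaled so that $\pi_*\nu^r=1$. Put
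\[
\Psi_\epsilon=\pi^*\Phi\wedge\nu^r+\epsilon^{-1}\pi^*\mu_X\wedge\nu^{r-1}.
\]
This form is positive and invariant, and $\pi_*\Psi_\epsilon=\Phi$. The top degree form $\partial\db\Psi_\epsilon$ is invariant and has zero push-forward, so it vanishes.

The second summand of $\Psi_\epsilon$ is closed, since $d\Theta$ is horizontal. We can write
\[
\pi^*\Phi\wedge d\nu^r=\alpha\wedge\pi^*\mu_X\wedge\nu^{r-1},
\]
where $\alpha$ is a combination of the $\Theta^a$ and $\ol{\Theta^a}$. It vanishes if $\omega\wedge\Phi=0$. The Lee form of $\Psi_\epsilon$ is then $\pi^*\theta_X+\epsilon\alpha$, and $\En(\Psi_\epsilon)=\En(\Phi)+O(\epsilon)$. \eproof

We first give the criterion over an arbitrary base.

\begin{theorem}\label{anybase}
Suppose that $c_1(X)\neq0$. Then $M$ is CYT if and only if there are an invariant Ricci potential, with $\gamma$ as in Lemma \ref{potentials}, and a Gauduchon form $\Phi$ on $X$ such that $\int_X\gamma\wedge\Phi$ is real and greater than $\En(\Phi)$.
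\end{theorem}
\bproof Since $c_1(X)\neq0$, every invariant Ricci potential $\eta$ has $\lambda\neq0$. So $\eta(Z)\neq0$ for some fundamental (1,0) field $Z$. Moreover $\int_M\gamma_\eta\wedge\Psi=\int_X\gamma\wedge\pi_*\Psi$. Now combine Theorem \ref{criterion} with Lemmas \ref{potentials} and \ref{lift}. \eproof

There is a universal example. Let $M_X$ be the quotient of the complement of the zero section in $K_X^{-1}$ by $v\mapsto2v$. It is an elliptic bundle over $X$. The 1-form $d\log|v|$ is a Ricci potential with $\gamma$ real, so that $\lambda(c)=c_1(X)$.

\begin{corollary}
Suppose that $n\geq2$ and $c_1(X)\neq0$. Then $X$ is the base of a CYT toric bundle if and only if it has a Gauduchon metric of positive total KT scalar curvature. In that case $M_X$ is CYT.
\end{corollary}

From now on $X$ is K\"ahler. A class in $H^{1,1}(X,\RR)$ is {\it pseudoeffective} if it contains a closed positive current, possibly zero. We use the following two results.
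\begin{itemize}
\item[(D)] The closure of the cone of balanced classes in $H^{n-1,n-1}(X,\RR)$ is dual to the pseudoeffective cone. Indeed, Tosatti \cite{To} proved that the pseudoeffective and movable cones are dual, as conjectured in \cite{BDPP} and proved for projective manifolds in \cite{WN}. This duality implies (D) by \cite{Toma} and the appendix of \cite{FX}.
\item[(U)] $X$ is uniruled if and only if $-c_1(X)$ is not pseudoeffective. This is due to Ou \cite{Ou}, and to \cite{BDPP} for projective manifolds.
\end{itemize}
The balanced cone is open and convex. By (D), it therefore consists of the classes which are positive on all non-zero pseudoeffective classes.

\

\noindent{\it Proof of Theorem A: } Suppose that $M$ is CYT. Let $\Psi$ be a Gauduchon form in the conformal class of a CYT metric, let $\theta$ be its Lee form, and let $\eta$ be the average of $\theta$. Take $\lambda$ and $\gamma$ as in Lemma \ref{potentials}, and put $\Phi=\pi_*\Psi$.

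By the $\partial\db$-lemma, integration against $\Phi$ is a well defined functional on $H^{1,1}(X,\RR)$. It is positive on non-zero pseudoeffective classes, so it is given by a balanced class $b$. By (\ref{identity}),
\[
2\pi\,\lambda(c)\cdot b=\int_M\gamma_\eta\wedge\Psi=\En(\Psi).
\]
If $\En(\Psi)>0$, we have (i). Otherwise $\theta=0$, so that $\lambda=0$ and $c_1(X)=0$. In this case $\Psi$ and $\Phi$ are closed, and $\int_X\omega\wedge\Phi=\int_Md\Theta\wedge\Psi=0$. This gives (ii).

Conversely, let $\Phi$ be a balanced form in the class $b$. Suppose that (i) holds, and let $\eta$ be an invariant Ricci potential corresponding to $\lambda$. Then $\lambda\neq0$. Since $\En(\Phi)=0$, the forms $\Psi_\epsilon$ of Lemma \ref{lift} satisfy (\ref{P}) for small $\epsilon$. Theorem \ref{criterion} gives a CYT metric.

Suppose that (ii) holds. Since $\int\omega\wedge\Phi=0$, we can add to $\Theta$ a form $\pi^*\partial u$, with $u:X\to\ft$, so that $\omega\wedge\Phi=0$. Then $\Psi_\epsilon$ is balanced. As $X$ is K\"ahler with $c_1(X)=0$, it has a volume form with zero Ricci form, and so does $M$. Thus $0$ is a Ricci potential, and Lemma \ref{conformal} applies. \eproof

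\begin{corollary}\label{psef}
Suppose that $\re\lambda(c)=c_1(X)$, and let $\hat c=\im\lambda(c)\in H^{1,1}(X,\RR)$. Condition {\rm(i)} holds for $\lambda$ and some $b$ if and only if
\begin{enumerate}
\item[\rm(a)] no class $-c_1(X)+t\hat c$ with $t\in\RR$ is pseudoeffective, and
\item[\rm(b)] either $\hat c=0$, or neither $\hat c$ nor $-\hat c$ is pseudoeffective.
\end{enumerate}
\end{corollary}
\bproof Condition (i) asks for a balanced class with $\hat c\cdot b=0$ and $c_1(X)\cdot b>0$. This clearly implies (a) and (b). If there is no such class, the image of the balanced cone under $b\mapsto(\hat c\cdot b,\,c_1(X)\cdot b)$ misses the ray $\{0\}\times(0,\infty)$. Separating these two convex sets, we find $(t,s)\neq(0,0)$ with $s\geq0$ such that $t\hat c-s\,c_1(X)$ is non-negative on balanced classes. By (D) it is pseudoeffective. If $s>0$, then (a) fails. If $s=0$ and (b) holds, then $\hat c=0$. In that case $c_1(X)\cdot b\leq0$ for all $b$, and (a) fails again. \eproof

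\noindent{\it Proof of Theorem B: } If $X$ is the base of a CYT toric bundle and $c_1(X)\neq0$, then (i) holds. So $-c_1(X)$ is not pseudoeffective, and $X$ is uniruled by (U). Conversely, consider $M_X$, for which $\hat c=0$. It satisfies (a) and (b) if $X$ is uniruled. It satisfies (ii) if $c_1(X)=0$, because then $c=0$. \eproof

Over a uniruled base, the conjecture of \cite{GIP} becomes true after changing the modulus of the fiber. For homogeneous spaces this was shown in \cite{Gr}.

\begin{corollary}\label{modulus}
Let $X$ be a uniruled K\"ahler manifold. Let $M\to X$ be a smooth principal $T^{2r}$-bundle with $n+r\geq3$, whose characteristic classes are of type $(1,1)$ and contain $c_1(X)$ in their real span. Then for some complex structure on the fiber, $M$ is a CYT toric bundle.
\end{corollary}
\bproof Every linear complex structure on $\ft$ makes $M$ a holomorphic toric bundle \cite{GGP}. Choose a real functional $\lambda_1$ on $\ft$ with $\lambda_1(c)=c_1(X)$. By (U) and (D) there is a balanced class $b$ with $c_1(X)\cdot b>0$. Choose a real functional $\lambda_2\neq0$ which annihilates $c\cdot b\in\ft$. It is independent of $\lambda_1$, so $\lambda=\lambda_1+i\lambda_2$ is complex linear for some complex structure on $\ft$. Then (i) holds. \eproof

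As in the Calabi conjecture, one can also prescribe the Ricci form.

\begin{corollary}
Under condition {\rm(i)}, for every real 1-form $\xi$ on $X$ there is a Hermitian metric on $M$ whose KT Ricci form is $\pi^*d\xi$.
\end{corollary}
\bproof In the proof of Theorem A, replace $\eta$ by $\eta-J\pi^*\xi$. This changes neither $\eta(Z)$ nor, as $\Phi$ is closed, the integral in (\ref{P}). By Proposition \ref{lee} and (\ref{ricci}) there is a metric for which $\rho^{-1}-\pi^*d\xi$ is $dd^c$-exact. A conformal change removes this term. \eproof

\section{Deformations of CYT structures}

We now drop all symmetry assumptions. Let $\theta$ be the Lee form of a CYT metric on $M$, and put $\tau=\theta^{1,0}$ and $\beta=d\theta$. Recall that $\partial\tau=0$ and that $\beta$ is of type (1,1). Any positive form $\Psi$ with Lee form $\theta$ satisfies $\beta\wedge\Psi=0$. So $\beta$ is indefinite, and has real rank at least four, wherever it is non-zero.

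\begin{lemma}\label{vanishing}
Suppose that $\beta$ is not identically zero. Then there is a positive form $\Psi$ with Lee form $\theta$ such that every real $(1,1)$-form $\chi$ satisfying
\begin{equation}\label{chi}
d\chi=-\theta\wedge\chi,\qquad\chi\wedge\Psi=0
\end{equation}
vanishes identically.
\end{lemma}
\bproof Write $\Psi=F^{m-1}$. A solution of (\ref{chi}) is primitive, so its Hodge dual is a constant multiple of $\chi\wedge F^{m-2}$. Hence $|d\chi|+|\delta\chi|\leq C|\chi|$. By the unique continuation theorem of \cite{AKS}, a form satisfying this inequality and vanishing on an open set is zero. So it suffices to make all solutions vanish on some open set.

Differentiating (\ref{chi}) gives $\beta\wedge\chi=0$. Where $\beta$ has real rank at least six, multiplication by $\beta$ is injective on 2-forms. If there is such a point, any choice of $\Psi$ works.

Otherwise $\beta$ has real rank four on an open set. There its kernel is tangent to a foliation with complex leaves of complex dimension $m-2\geq1$. Take a foliation chart $U=U'\times U''$, where $U'$ and $U''$ are balls and $\dim_\RR U'=4$. The form $\beta$ is a pull-back from $U'$, so $\theta=\theta'+df$ with $\theta'$ a pull-back. For $v\in\ker\beta$ we have $\beta\wedge\iota_v\chi=0$, and hence $\iota_v\chi=0$. Since $d(e^f\chi)=-\theta'\wedge e^f\chi$, the form $e^f\chi$ is also a pull-back from $U'$.

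For $y\in U'$, let $W_y(\Psi)$ be the space of those $w\in\Lambda^2T^*_yU'$ whose pull-back is of type (1,1) and satisfies $w\wedge\Psi=0$ at every point of $\{y\}\times U''$. It contains $\beta(y)$, and it is cut out by the conditions at finitely many points. Fix $y_0$, and choose $\Psi$ among the positive forms with Lee form $\theta$ so that $\dim W_{y_0}(\Psi)$ is least. We claim that $W_{y_0}(\Psi)=\RR\beta(y_0)$.

Suppose that $w\in W_{y_0}(\Psi)$ is not a multiple of $\beta(y_0)$. Choose finitely many points which cut out $W_{y_0}(\Psi)$, and another point $p$ on the same plaque. Take holomorphic coordinates centered at $p$ with $\ker\beta_p=\ker dz_1\cap\ker dz_2$. The wedge product is non-degenerate on real (1,1)-forms in $z_1,z_2$. So there is such a form $w'$ with $\beta_p\wedge w'=0$ and $w\wedge w'\neq0$.

Multiplication by $\beta$ has constant rank on $U$. We can therefore extend
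\[
w'\wedge\prod_{j=3}^{m-1}i\,dz_j\wedge d\ol z_j
\]
to a real $(m-2,m-2)$-form $\Gamma_0$ with $\beta\wedge\Gamma_0=0$, supported near $p$ and away from the chosen points. Put $\Gamma=|z_m|^2\Gamma_0$ and
\[
\dot\Psi=i\,D\ol D\,\Gamma,\qquad\mbox{where}\quad D=\partial-\tau\wedge,\quad \ol D=\db-\ol\tau\wedge .
\]
We have $D^2=0$ and $(D\ol D+\ol DD)\Gamma=-\beta\wedge\Gamma=0$. So $\dot\Psi$ is real and $d\dot\Psi=\theta\wedge\dot\Psi$. At $p$ we have $\dot\Psi=i\,dz_m\wedge d\ol z_m\wedge\Gamma_0$, so $w\wedge\dot\Psi\neq0$ there. For small $\epsilon>0$, the form $\Psi+\epsilon\dot\Psi$ is positive with Lee form $\theta$. The space $W_{y_0}(\Psi+\epsilon\dot\Psi)$ lies in $W_{y_0}(\Psi)$ and does not contain $w$. This contradiction proves the claim.

By semicontinuity, $W_y(\Psi)=\RR\beta(y)$ for all $y$ near $y_0$. Hence on an open set every solution of (\ref{chi}) has the form $\chi=u\beta$. Then $(du+u\theta)\wedge\beta=0$, which forces $du=-u\theta$. Differentiating once more gives $u\beta=0$. \eproof

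Let $L$ be the trivial smooth line bundle with the holomorphic structure $\db+\ol\tau\wedge$. The Chern form of its constant metric is $dJ\theta$, which is also the Chern form of a metric on $K_M$. So $L$ is the product of $K_M$ and a unitary flat line bundle.

\begin{theorem}\label{stable}
Suppose that $M$ has a CYT metric whose Lee form is not closed, and that $H^0(M,\Omega^1_M\otimes L)=0$. Then every complex structure which is sufficiently close to $J$ in the $C^\infty$ topology admits a CYT metric.
\end{theorem}
\bproof Take $\Psi$ from Lemma \ref{vanishing}. For a real $(m-1,m-1)$-form $\dot\Psi$ and a real function $\phi$, put
\[
\mathcal D(\dot\Psi,\phi)=d\dot\Psi-\theta\wedge\dot\Psi-Jd\phi\wedge\Psi .
\]
This is a $(2m-1)$-form, and we pair such forms with real 1-forms $\sigma$. Suppose that $\sigma$ annihilates the image of the symbol of $\mathcal D$ at a covector $\xi\neq0$. Then $(\sigma\wedge\xi)^{1,1}=0$, so $\sigma$ is a real multiple of $\xi$. Also $\sigma\wedge J\xi\wedge\Psi=0$, so $\sigma=0$. Thus the symbol is surjective, and $\mathcal D\mathcal D^*$ is elliptic.

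A 1-form $\sigma$ annihilates the image of $\mathcal D$ if and only if
\[
(d\sigma+\theta\wedge\sigma)^{1,1}=0,\qquad(dJ\sigma+\theta\wedge J\sigma)\wedge\Psi=0 .
\]
Put $s=\sigma^{1,0}$. These equations say that $\db s+\ol\tau\wedge s=i\chi$, where $\chi$ is real and $\chi\wedge\Psi=0$. Applying $\db+\ol\tau\wedge$ gives $\db\chi=-\ol\tau\wedge\chi$. As $\chi$ is real, it solves (\ref{chi}), and so it vanishes. Then $s$ is a holomorphic section of $\Omega^1_M\otimes L$, and $\sigma=0$. Therefore $\mathcal D\mathcal D^*$ is an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$.

Let $-dJ\theta=\rho(\mu)$, and let $J'$ be a complex structure close to $J$. The Ricci form of $\mu$ with respect to $J'$ is close to $\rho(\mu)$ and cohomologous to it. So $J'$ has a Ricci potential $\theta'$ close to $\theta$. For a $(2m-1)$-form $\Xi$, write $\mathcal D^*\Xi=(\dot\Psi,\phi)$. Let $\Psi'$ be the $(m-1,m-1)$-part of $\Psi+\dot\Psi$ with respect to $J'$, and consider the equation
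\[
d\Psi'-(\theta'+J'd\phi)\wedge\Psi'=0 .
\]
The left side is a smooth function of $(J',\theta')\in C^{1,\alpha}$ and $\Xi\in C^{2,\alpha}$, with values in $C^{0,\alpha}$. It vanishes at $(J,\theta,0)$, and its derivative in $\Xi$ at that point is $\mathcal D\mathcal D^*$. The implicit function theorem gives a small solution $\Xi$. The equation is quasi-linear and elliptic in $\Xi$, so the solution is smooth. Now $\Psi'$ is positive for $J'$, and its Lee form $\theta'+J'd\phi$ is a Ricci potential. Lemma \ref{conformal} completes the proof. \eproof

\noindent{\it Proof of Theorem C: } As $M$ is simply connected, $L=K_M$. If the Lee form were closed, it would be exact. Then $K_M$ would be unitary flat, and hence trivial. So Theorem \ref{stable} applies. \eproof

\begin{corollary}\label{toricstable}
Let $M$ be a CYT toric bundle over a uniruled K\"ahler manifold, with $b_1(M)=0$. Then all sufficiently small deformations of $M$ are CYT.
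\end{corollary}
\bproof If the Lee form were closed, it would be exact, and $0$ would be a Ricci potential. Lemma \ref{potentials} would give $c_1(X)=0$, contrary to (U).

It remains to check the vanishing hypothesis. Through a general point of $X$ there is a free rational curve $f:\bCP^1\to X$. This means that $f^*\Omega^1_X$ is a sum of line bundles of non-positive degree; the total degree is at most $-2$. The bundle $\Omega^1_M$ is an extension of a trivial bundle by $\pi^*\Omega^1_X$, and $K_M=\pi^*K_X$. So over the compact manifold $f^*M$, the bundle $\Omega^1_M\otimes L$ is filtered by line bundles $N\otimes\pi^*\mathcal O(j)$, with $N$ unitary flat and $j\leq-2$. Their curvature is semi-negative and not identically zero, so they have no sections. A section of $\Omega^1_M\otimes L$ therefore vanishes on a dense set. \eproof

\section{Examples}

\subsection{Fano bases and homogeneous spaces}

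Suppose that $c_1(X)$ is pseudoeffective and non-zero, for instance that $X$ is Fano. Then $c_1(X)\cdot b>0$ for every balanced class. So $M$ is CYT if and only if condition (b) of Corollary \ref{psef} holds for some $\lambda$ with $\re\lambda(c)=c_1(X)$. No K\"ahler-Einstein metric is needed.

A complex manifold which is homogeneous under a compact semi-simple group is K\"ahler or is a toric bundle over a flag manifold; see \cite{Gr}. In the second case all the data in the proof of Theorem A can be averaged over the group, and the resulting metric is homogeneous. Hence such a space, if of dimension at least three, {\it admits a CYT metric if and only if it admits a homogeneous one}. This settles the question left open in \cite[Section 3.2]{Gr}.

\subsection{Products of spheres}

Let $p,q\geq1$. Consider the Calabi-Eckmann structure on $S^{2p+1}\times S^{2q+1}$ with fiber $\CC/(\ZZ+\zeta\ZZ)$ over $\bCP^p\times\bCP^q$. Its characteristic class is $c=x+\zeta y$, where $x$ and $y$ are the hyperplane classes. Put $\kappa=(q+1)/(p+1)$. The equations $\re\lambda=p+1$ and $\re(\lambda\zeta)=q+1$ determine $\lambda$, and give
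\[
\hat c=\frac{p+1}{\im\zeta}\Big((\re\zeta-\kappa)\,x+(|\zeta|^2-\kappa\re\zeta)\,y\Big).
\]
This class is never zero. Condition (b) says that its two coefficients have opposite signs. Hence this complex structure is CYT if and only if
\[
\re\zeta<\kappa\qquad\mbox{and}\qquad|\zeta|^2>\kappa\re\zeta .
\]

Outside this region we obtain simply connected counterexamples to the conjecture of \cite{GIP} whose anti-canonical bundle is generated by global sections. On the boundary of the region, a limit of CYT manifolds fails to be CYT. Inside it, Corollary \ref{toricstable} shows that all nearby complex structures are CYT, including those of \cite{LN} which are no longer elliptic bundles.

\subsection{The manifolds $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$}

Let $X$ be a blow-up of $\bCP^2$ at $k\geq2$ points. Take two integral classes which span a primitive sublattice of $H^2(X,\ZZ)$ containing $c_1(X)$. By the topological argument of \cite{GGP}, the total space of the corresponding $T^2$-bundle is $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$. CYT structures were constructed in \cite{GGP} for particular classes and particular configurations of points.

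By Corollary \ref{modulus}, every configuration of points and every such pair of classes gives a CYT structure, for a suitable modulus of the fiber. Corollary \ref{psef} determines exactly which moduli occur. By Corollary \ref{toricstable}, all of these structures are stable under deformations.

\section{Remarks}

\subsection{Non-uniqueness}
In the proof of Proposition \ref{lee}, the function $S$ may be made equal to any positive invariant function with the right integral. The form $\Psi$ may also be perturbed among Gauduchon forms satisfying (\ref{P}). So formula (\ref{formula}) depends on arbitrary functions, and no uniqueness in the sense of Calabi should be expected for CYT metrics.

\subsection{Other canonical connections}
Let $t\neq1$ and $t\neq-1/(m-1)$. By (\ref{ricci}), a metric is conformal to one with $\rho^t=0$ exactly when its Lee form is $\frac2{1-t}\eta$ for a Ricci potential $\eta$. Proposition \ref{lee} and Equation (\ref{identity}) apply to such forms as well. So Theorem A holds for $\nabla^t$ without change when $t<1$. When $t>1$, it holds with ``negative'' in place of ``positive'' in (i).

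\subsection{Orbifolds and foliations}
Theorem \ref{criterion} does not require the action to be free, nor the orbits of $Z$ to be closed. It therefore applies to toric V-bundles over orbifolds, and to products of two Sasakian manifolds whose Reeb flows may be irregular, whenever there is an invariant Ricci potential with $\eta(Z)\neq0$.

\subsection{Manifolds without symmetry}\label{open}
On any compact complex manifold, Equation (\ref{identity}) shows that a CYT metric produces a Ricci potential $\eta$ and a Gauduchon form with $\int\gamma_\eta\wedge\Psi=\En(\Psi)$. Suppose conversely that $m\geq3$, that (\ref{P}) holds for a Ricci potential $\eta$, and that $d\eta$ is not $dd^c$-exact. Must $M$ admit a CYT metric? Theorem \ref{criterion} says that it does when there is a suitable Killing field. We do not know the answer in general.

\begin{thebibliography}{BDPP}

\bibitem[AB]{AB} L. Alessandrini, G. Bassanelli, {\it Small deformations of a class of compact non-K\"ahler manifolds}, Proc. Amer. Math. Soc. 109 (1990).

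\bibitem[AKS]{AKS} N. Aronszajn, A. Krzywicki, J. Szarski, {\it A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962).

\bibitem[Ba]{Ba} G. Barbaro, {\it On the curvature of the Bismut connection: Bismut-Yamabe problem and Calabi-Yau with torsion metrics}, arXiv:2109.06159.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, {\it The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BS]{BS} K. Broder, J. Stanfield, {\it On the Gauduchon curvature of Hermitian manifolds}, arXiv:2211.05973.

\bibitem[Co]{Co} E. M. Correa, {\it $t$-Gauduchon Ricci-flat metrics on non-K\"ahler Calabi-Yau manifolds}, arXiv:2310.01788.

\bibitem[FG]{FG} A. Fino, G. Grantcharov, {\it Properties of manifolds with skew-symmetric torsion and special holonomy}, Adv. Math. 189 (2004).

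\bibitem[FW]{FW} J. Fu, J. Wu, {\it Deformations of K\"ahler and balanced hyperbolicity}, arXiv:2609.04816.

\bibitem[FX]{FX} J. Fu, J. Xiao, {\it Relations between the K\"ahler cone and the balanced cone of a K\"ahler manifold}, Adv. Math. 263 (2014).

\bibitem[G1]{G1} P. Gauduchon, {\it Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) 11 (1997).

\bibitem[G2]{G2} P. Gauduchon, {\it La 1-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984).

\bibitem[GP]{GP} E. Goldstein, S. Prokushkin, {\it Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure}, Comm. Math. Phys. 251 (2004).

\bibitem[GGP]{GGP} D. Grantcharov, G. Grantcharov, Y. S. Poon, {\it Calabi-Yau connections with torsion on toric bundles}, J. Differential Geom. 78 (2008).

\bibitem[Gr]{Gr} G. Grantcharov, {\it Geometry of compact complex homogeneous spaces with vanishing first Chern class}, Adv. Math. 226 (2011); arXiv:0905.0040.

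\bibitem[GIP]{GIP} J. Gutowski, S. Ivanov, G. Papadopoulos, {\it Deformations of generalized calibrations and compact non-K\"ahler manifolds with vanishing first Chern class}, Asian J. Math. 7 (2003).

\bibitem[Hu]{Hu} C. Hull, {\it Compactifications of the heterotic superstring}, Phys. Lett. B 178 (1986).

\bibitem[LN]{LN} J.-J. Loeb, M. Nicolau, {\it Holomorphic flows and complex structures on products of odd-dimensional spheres}, Math. Ann. 306 (1996).

\bibitem[Mi]{Mi} M. L. Michelsohn, {\it On the existence of special metrics in complex geometry}, Acta Math. 149 (1982).

\bibitem[Ou]{Ou} W. Ou, {\it A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[St]{St} A. Strominger, {\it Superstrings with torsion}, Nuclear Phys. B 274 (1986).

\bibitem[Tm]{Toma} M. Toma, {\it A note on the cone of mobile curves}, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem[To]{To} V. Tosatti, {\it Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

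\bibitem[WN]{WN} D. Witt Nystr\"om, {\it Duality between the pseudoeffective and the movable cone on a projective manifold}, J. Amer. Math. Soc. 32 (2019).

\bibitem[Wu]{Wu} C.-C. Wu, {\it On the geometry of superstrings with torsion}, Ph.D. thesis, Harvard University, 2006.

\end{thebibliography}

\end{document}
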